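\documentclass[10pt]{article}
\usepackage[hmargin=35mm,vmargin=40mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptions}{Assumptions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\bd}{\partial}

\title{Tight super-exponential bounds for fundamental \\
normal surfaces and minimal genus Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many algorithms in three-dimensional topology begin by listing the fundamental normal surfaces of a triangulation. For $n$ tetrahedra, the largest possible length of this list has been known only to lie between $2^{\Omega(n)}$ and $2^{O(n^2)}$. We prove that it is $2^{\Theta(n^2)}$. This holds in both standard and quadrilateral coordinates, and for the triangulations of any fixed closed 3-manifold.

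We then show that this growth can be forced by the topology. There are closed hyperbolic 3-manifolds, and exteriors of hyperbolic knots in the 3-sphere, that can be built from $n$ tetrahedra and in which \emph{every} triangulation has $2^{\Omega(n^2)}$ fundamental surfaces. We also prove that the largest number of minimal genus Seifert surfaces of a hyperbolic knot whose exterior has $n$ tetrahedra is $2^{\Theta(n^2)}$.
\end{abstract}

\section{Introduction}

Normal surface theory describes surfaces in a triangulated 3-manifold as integer points in a polyhedral cone. An algorithm that searches for a surface can then restrict its attention to a finite set of points, and two such sets are in common use. The \emph{vertex surfaces} lie on the extremal rays of the cone. The \emph{fundamental surfaces} are those that cannot be written as a sum of two others. Haken's original algorithms use fundamental surfaces \cite{haken}. For some problems they have since been replaced by vertex surfaces \cite{jo}, but they remain the basis of algorithms for crosscap numbers, JSJ decompositions and Dehn fillings \cite{burton-fund}. The size of each set is a lower bound on the running time of any algorithm that lists it.

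For vertex surfaces, the worst case over triangulations with $n$ tetrahedra is $2^{\Theta(n)}$. Hass, Lagarias and Pippenger gave the first exponential upper bound \cite{hlp}. By studying the admissible faces of the cone, Burton \cite{burton-faces} obtained bounds for closed triangulations of $O(14.556^n)$ in standard coordinates and $O(3.303^n)$ in quadrilateral coordinates. For fundamental surfaces, even the order of the exponent has remained open. To our knowledge the situation is as follows:
\begin{itemize}
\item There are at most $2^{O(n^2)}$ fundamental surfaces \cite{hlp}. This count is the source of the quadratic exponent in the running times given there for Haken's algorithms.
\item The known lower bounds are those inherited from vertex surfaces, such as $\Omega(17^{n/4})$ for closed triangulations \cite{burton-complexity} and $\Omega(2.3715^n)$ for bounded ones \cite{bps}.
\item The possibility of super-exponential growth is noted in \cite{burton-fund}, but the growth reported from experiments is singly exponential \cite{bt}.
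\end{itemize}

In this paper we show that the quadratic exponent is correct, and that it cannot be avoided by a good choice of triangulation. Let $\phi$ denote the golden ratio. We prove the following.
\begin{itemize}
\item Every closed 3-manifold has triangulations with at most $n$ tetrahedra and at least $\phi^{n^2/16-O(n\log n)}$ fundamental 2-spheres (Theorem~\ref{t-spheres}). The same lower bound holds for the number of fundamental vectors in quadrilateral coordinates. In those coordinates we also give an upper bound of $2^{n^2/4+O(n\log n)}$ for closed orientable manifolds (Theorem~\ref{t-quad}).
\item There are hyperbolic knots in $S^3$ whose exteriors can be built from at most $n$ tetrahedra, and which have $2^{\Omega(n^2)}$ pairwise non-isotopic minimal genus Seifert surfaces. In every triangulation of the exterior, each of these surfaces is isotopic to a fundamental surface (Theorem~\ref{t-knots}). A matching upper bound of $2^{O(n^2)}$ minimal genus Seifert surfaces holds for all hyperbolic knots (Theorem~\ref{t-seifert}).
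\item There are closed hyperbolic 3-manifolds that can be built from at most $n$ tetrahedra, and in which every triangulation has $2^{\Omega(n^2)}$ fundamental surfaces (Theorem~\ref{t-closed}).
\end{itemize}
The last result applies in particular to minimal, one-vertex and 0-efficient triangulations. It follows that listing fundamental surfaces takes $2^{\Omega(n^2)}$ time in the worst case, even if the input may first be retriangulated at no cost.

One mechanism underlies all three constructions. Using $O(k)$ tetrahedra we make a surface pass through a small region in $N=2^{\Omega(k)}$ parallel sheets. Using $O(k)$ more, we place $k$ obstacles in a row across these sheets. There are about $N^{k-1}/(k-1)!$ ways to share the sheets among the gaps between obstacles. In the first construction the obstacles are vertices of the triangulation. In the other two they are acylindrical submanifolds, which keep the resulting surfaces distinct up to isotopy and also prevent them from splitting as sums.

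Several ingredients come from earlier work. Layered solid tori with Fibonacci weights \cite{jr} were used in \cite{bps} to produce large normal coordinates. Plumbing and flyping are classical sources of inequivalent Seifert surfaces \cite{banks-alt,ht,sakuma}, and comparing such surfaces in the infinite cyclic cover is a technique used by Kakimizu \cite{kakimizu}. Roberts \cite{roberts} and Banks \cite{banks} give knots of genus $g$ with $2^{2g-1}$ minimal genus Seifert surfaces, whereas for fixed genus there are polynomial upper bounds \cite{htt,lt}. Our proof that the surfaces are fundamental rests on the least weight methods of Jaco and Oertel \cite{jo}; see \cite{bs} for a related application of these methods.

Section~\ref{s-prelim} collects background material, and Section~\ref{s-upper} gives the upper bounds. Section~\ref{s-spheres} constructs triangulations with many fundamental spheres. Section~\ref{s-blocks} develops the topological tools, which we apply to knots in Section~\ref{s-knots} and to closed manifolds in Section~\ref{s-closed}. Section~\ref{s-discussion} describes some remaining questions.

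\section{Preliminaries}\label{s-prelim}

Here we fix notation and state the results from normal surface theory that we need. Full accounts can be found in \cite{hlp,matveev}.

\begin{assumptions}
All 3-manifolds are compact and connected, and all surfaces in them are properly embedded unless stated otherwise. A 3-manifold is \emph{hyperbolic} if it is orientable and its interior has a complete hyperbolic metric of finite volume. Seifert surfaces are regarded as surfaces in the knot exterior, and are compared up to isotopy of the exterior. The Fibonacci numbers are indexed so that $f_{-1}=0$ and $f_0=f_1=1$.
\end{assumptions}

\subsection{Triangulations and normal surfaces}

A \emph{triangulation} $\tri$ presents a 3-manifold as a set of $n$ tetrahedra with some or all of their faces glued in pairs. It need not be a simplicial complex, and it has no ideal vertices. A \emph{normal surface} meets each tetrahedron in triangles and quadrilaterals. Counting the discs of each type gives its \emph{standard coordinates} in $\Z^{7n}$. The vectors that arise are the non-negative integer solutions of the linear \emph{matching equations} that use at most one quadrilateral type in each tetrahedron.

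We write $S=G_1+G_2$ if $G_1$ and $G_2$ are non-empty normal surfaces whose coordinates add to those of $S$. A non-empty normal surface with no such expression is \emph{fundamental}. Every coordinate of a fundamental surface is at most $2^{O(n)}$ \cite[Lemma~6.1]{hlp}, and so there are at most $2^{O(n^2)}$ fundamental surfaces.

Counting only quadrilaterals gives the \emph{quadrilateral coordinates} in $\Z^{3n}$. For a closed triangulation, the vectors that arise are the non-negative integer solutions of Tollefson's matching equations that use at most one type in each tetrahedron \cite{tollefson}. There is one equation for each edge. If the manifold is orientable, a quadrilateral contributes $+1$ to the equations at two of its corners and $-1$ at the other two. A non-zero vector of this kind is \emph{Q-fundamental} if it is not the sum of two others.

The \emph{weight} $w(e)$ of a surface on an edge $e$ is the number of points in which it meets $e$. Suppose that, in a tetrahedron with vertices $0,1,2,3$, a normal surface has $y\ge0$ quadrilaterals separating $01$ from $23$ and no other quadrilaterals. Checking each disc type shows that
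\begin{equation}\label{e-weights}
w(02)+w(13)=w(03)+w(12)=w(01)+w(23)+2y.
\end{equation}

\subsection{Sums of least weight surfaces}

Let $M$ be a triangulated hyperbolic 3-manifold. We call a surface in $M$ \emph{essential} if it is connected, orientable, incompressible and boundary-incompressible, and has negative Euler characteristic. It has \emph{least weight} if its total weight is minimal within its isotopy class. Every essential surface is isotopic to a least weight normal surface.

If $S=G_1+G_2$ then $G_1$ and $G_2$ can be placed so that they cross in \emph{double curves}. These are circles and arcs that avoid the edges, and $S$ is obtained by a \emph{regular switch} along each of them. Each switch leaves an \emph{exchange band}, which is a thin annulus, M\"obius band or rectangle joining the two resolved sheets. The exchange bands are pairwise disjoint and have weight zero. Their interiors miss $S$, and they meet $S$ in the \emph{trace curves}.

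\begin{theorem}[Jaco--Oertel, Matveev]\label{t-jo}
Let $S=G_1+G_2$ be a least weight essential normal surface in a hyperbolic 3-manifold.
\begin{enumerate}[(i)]
\item No component of $G_1$ or $G_2$ is a sphere, projective plane, disc, annulus or torus.
\item Suppose that the number of double curves is minimal among all such expressions for least weight surfaces isotopic to $S$. Then no trace curve bounds or cuts off a disc in $S$.
\end{enumerate}
\end{theorem}

Part~(i) combines Theorem~4.1.36 and Proposition~6.3.21 of \cite{matveev} with the absence of essential annuli and tori in $M$. Part~(ii) is the statement that a reduced sum has no disc patches; see \cite[Lemma~2.1]{jo}, \cite[Section~4.1]{matveev} or \cite[Section~2]{mijatovic}. We also need the following standard observation (compare \cite[Section~3]{schleimer}).

\begin{lemma}\label{l-fold}
Let $S=G_1+G_2$ be a least weight essential normal surface. Then no exchange annulus or rectangle $A$ is parallel to a subsurface $E\subset S$ across a product region whose interior misses $S$.
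\end{lemma}

\begin{proof}
Make the irregular switch at $A$ and the regular switch at all other double curves. This cuts $S$ along the trace curves of $A$ and inserts two copies of $A$. The result has the same weight as $S$. It consists of a surface $S'=(S\setminus E)\cup A$ isotopic to $S$, together with a second component $E\cup A$.

An irregular switch always creates a \emph{fold}, that is, an arc in a face with both ends on one edge \cite{jo,matveev}. If the fold lies in $S'$ then an isotopy reduces the weight of $S'$. Otherwise $E\cup A$ has positive weight, so $S'$ is already lighter than $S$. Either case is a contradiction.
\end{proof}

\section{Upper bounds}\label{s-upper}

We begin with two upper bounds against which our constructions can be measured. For the first we follow \cite{burton-faces} in working with one admissible face of the cone at a time. The point is that the rank of the matching equations controls both the size of the extremal rays and the dimension of the face, in opposite directions.

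\begin{theorem}\label{t-quad}
A closed orientable triangulation with $n$ tetrahedra has at most $(3n+3)^n\,2^{n^2/4}$ Q-fundamental vectors.
\end{theorem}

\begin{proof}
Select one quadrilateral type in each tetrahedron. Let $A$ be the matrix of the matching equations in these $n$ variables, and let $r$ be its rank. Each column of $A$ is a sum of two differences of unit vectors. A matrix whose columns are differences of unit vectors is totally unimodular. By multilinearity, every $s\times s$ minor of $A$ therefore has absolute value at most $2^s$. By Cramer's rule, each extremal ray of the cone $\{\mathbf{x}\ge0 \mid A\mathbf{x}=0\}$ contains a non-zero integer vector with entries at most $2^r$.

A Q-fundamental vector in this cone is a non-negative combination of at most $n$ of these vectors. No coefficient exceeds $1$, since otherwise we could split off the corresponding vector. Its entries are therefore at most $n2^r$. A suitable set of $n-r$ entries determines any vector in $\ker A$, so the cone contains at most
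\[ (n2^r+1)^{n-r}\le (n+1)^n\,2^{r(n-r)}\le (n+1)^n\,2^{n^2/4} \]
Q-fundamental vectors. Summing over the $3^n$ selections gives the result.
\end{proof}

The second bound is a direct consequence of the classical theory.

\begin{theorem}\label{t-seifert}
If the exterior of a hyperbolic knot in $S^3$ has a triangulation with $n$ tetrahedra, then the knot has at most $2^{O(n^2)}$ minimal genus Seifert surfaces.
\end{theorem}

\begin{proof}
Let $g$ be the genus of the knot. By Cramer's rule there is a non-zero integer 1-cocycle that vanishes on a maximal tree and has entries of size $2^{O(n)}$. Its dual surface consists of $2^{O(n)}$ normal discs and represents a non-zero homology class. This class has Thurston norm at least $2g-1$ \cite{thurston-norm}, so $g\le 2^{O(n)}$.

Now isotope a minimal genus Seifert surface to a least weight normal surface, and write it as a sum of fundamental surfaces. The exterior of a hyperbolic knot contains no Klein bottle or M\"obius band, so every summand has negative Euler characteristic by Theorem~\ref{t-jo}(i). Euler characteristic is additive, so there are at most $2g-1$ summands. Each of the $7n$ coordinates of the surface is thus at most $2^{O(n)}$.
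\end{proof}

\section{Triangulations with many fundamental spheres}\label{s-spheres}

In this section we build a solid torus whose meridian disc can be made normal in a great many ways. We then place it inside an arbitrary closed 3-manifold.

Fix $m,k\ge2$, and take tetrahedra $\Delta_1,\dots,\Delta_m$ and $\Delta'_0,\dots,\Delta'_m$, each with vertices $0,1,2,3$. We make the following gluings, all of which preserve the order of the vertices:
\begin{itemize}
\item face $012$ of $\Delta_1$ to face $123$ of $\Delta_1$;
\item faces $012$ and $123$ of $\Delta_{j+1}$ to faces $023$ and $013$ of $\Delta_j$ respectively, and likewise for $\Delta'_{j+1}$ and $\Delta'_j$;
\item faces $013$ and $023$ of $\Delta_m$ to the same faces of $\Delta'_m$.
\end{itemize}
The first gluing gives the one-tetrahedron solid torus. The tetrahedra $\Delta_2,\dots,\Delta_m,\Delta'_m,\dots,\Delta'_0$ are then layered onto its boundary in turn, so the result is a layered solid torus $V$ \cite{jr}.

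In $\Delta_j$ we name the edges
\[ 12=e_{j-1},\qquad 01=23=e_j,\qquad 02=13=e_{j+1},\qquad 03=e_{j+2}, \]
and in $\Delta'_j$ we use the same names with primes. Thus $e_0=e_1$, and $e'_j=e_j$ for $j\ge m$. Every edge is a loop, and the boundary edges are $e'_{-1},e'_0,e'_1$.

Give the vertices of $\Delta_j$ and $\Delta'_j$ the heights $0,f_j,f_{j+1},f_{j+2}$, and extend affinely. Modulo $1$ these heights agree across all gluings, and so they define a map $V\to\R/\Z$. The preimage of any non-zero point is a normal meridian disc. Indeed, in $\Delta_1$ it is the usual meridian disc, and each layering attaches every new normal disc along a single arc. Let $D$ be the preimage of two non-zero points. Then $D$ has weight $2f_j$ on $e_j$ and $e'_j$, and it has $2f_{j-1}$ quadrilaterals separating $01$ from $23$ in each of $\Delta_j$ and $\Delta'_j$.

The edge $e_{m+2}$ lies only in $\Delta_m$ and $\Delta'_m$. Subdivide it using points $u_0,u_1,\dots,u_k$, where $u_0$ and $u_k$ are its ends $0$ and $3$. Cut each of $\Delta_m$ and $\Delta'_m$ into the $k$ tetrahedra $(u_{i-1},1,2,u_i)$. We obtain a triangulation $V_{m,k}$ of the solid torus with $2m+2k-1$ tetrahedra. We call a quadrilateral \emph{level} if it separates $01$ from $23$ in an undivided tetrahedron, or separates $u_{i-1}1$ from $2u_i$ in a new one.

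Let $\mathbf{x}=(x_1,\dots,x_k)$ be non-negative integers with sum $2f_{m-1}$. Place $u_1,\dots,u_{k-1}$ at heights between $f_m$ and $f_{m+1}$, so that exactly $x_i$ of the quadrilaterals of $D$ in $\Delta_m$ pass between $u_{i-1}$ and $u_i$. Then $D$ becomes a normal surface $D_{\mathbf{x}}$ in $V_{m,k}$. All of its quadrilaterals are level, and it has $x_i$ of them in each tetrahedron $(u_{i-1},1,2,u_i)$. It has no triangles cutting off $u_1,\dots,u_{k-1}$, because these vertices are never the highest or lowest in a tetrahedron.

\begin{lemma}\label{l-rigid}
Let $S$ be a normal surface in $V_{m,k}$ whose quadrilaterals are all level, and put $c=w(e_2)-w(e_1)$. Then:
\begin{enumerate}[(i)]
\item there is an integer $a$ such that every edge $e_j$ or $e'_j$ with $j\le m+1$ has weight $a+cf_j$;
\item $S$ has $cf_{j-1}$ quadrilaterals in each undivided $\Delta_j$ or $\Delta'_j$, and in particular $c\ge0$;
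\item $S$ has the same number $y_i$ of quadrilaterals in the two tetrahedra $(u_{i-1},1,2,u_i)$, and $y_1+\dots+y_k=cf_{m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w_j=w(e_j)$. For $1\le j<m$, equation~\eqref{e-weights} shows that $w_{j+2}=2w_{j+1}-w_{j-1}$ and that $\Delta_j$ contains $w_{j+1}-w_j$ quadrilaterals. Both constant sequences and the Fibonacci numbers satisfy this recurrence. Since $w_0=w_1$, we have $w_j=a+cf_j$ for $0\le j\le m+1$, where $a=w_1-c$.

The two tetrahedra $(u_{i-1},1,2,u_i)$ share all of their edges except $12$. By \eqref{e-weights} they contain the same number $y_i$ of quadrilaterals, and $w(e'_{m-1})=w_{m-1}$. The same equation gives
\[ 2y_i=\bigl[w(u_{i-1}2)-w(u_{i-1}1)\bigr]-\bigl[w(u_i2)-w(u_i1)\bigr]. \]
Summing over $i$ yields $\sum y_i=w_{m+1}-w_m=cf_{m-1}$. The remaining claims follow by running the recurrence backwards through $\Delta'_{m-1},\dots,\Delta'_0$.
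\end{proof}

\begin{theorem}\label{t-spheres}
Let $M$ be a closed 3-manifold. For all large $n$ there is a triangulation of $M$ with at most $n$ tetrahedra that has at least
\[ \phi^{\,n^2/16-O(n\log n)} \]
fundamental 2-spheres, and at least this many Q-fundamental vectors.
\end{theorem}

\begin{proof}
Choose a solid torus inside a ball in $M$, and let $X$ be its exterior. The boundary of $V_{m,k}$ is a one-vertex torus on which $e'_{-1}$ is a meridian, independently of $m$ and $k$. We can therefore fix one triangulation of $X$ that can be glued to every $V_{m,k}$ to give $M$. By subdividing barycentrically relative to $\bd X$, we may assume that every interior edge and every interior face of $X$ has a vertex in the interior of $X$.

Let $Z$ be the frontier in $X$ of a thin regular neighbourhood of the loop $e'_{-1}$. This is a normal annulus, and it has at most one arc of each type in each face. It has weights $0,2,2$ on $e'_{-1},e'_0,e'_1$, just as $D_{\mathbf{x}}$ does. Hence $S_{\mathbf{x}}=D_{\mathbf{x}}\cup Z$ is a normal 2-sphere.

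Consider any closed normal surface whose quadrilaterals in $V_{m,k}$ are level. The loops $e_1$ and $e_2$ lie in a ball, so they have even weight. The number $c$ of Lemma~\ref{l-rigid} is therefore even. It is also non-negative and additive, and for $S_{\mathbf{x}}$ it equals $2$.

We claim that $S_{\mathbf{x}}$ is fundamental. If not, it has a non-empty summand $G$ with $c=0$. Since $G$ has weight zero on $e'_{-1}$, we also have $a=0$. Every normal disc of $D_{\mathbf{x}}$ meets some $e_j$ or $e'_j$ with $j\le m+1$, so $G$ misses $V_{m,k}$. Thus $G$ consists of discs of $Z$. No arc type is repeated in $Z$, so if $G$ contains a disc of $Z$ then it contains all adjacent discs. This gives $G=Z$, which is impossible because $G$ is closed.

Next write the quadrilateral coordinates of $S_{\mathbf{x}}$ as a sum of Q-fundamental vectors. One summand has $c=2$. The others have $c=0$, and so they have all $y_i=0$. The first summand therefore has $y_i=x_i$ for all $i$, and different choices of $\mathbf{x}$ give different Q-fundamental vectors.

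Finally, take $m=k=n/4-O(1)$. The number of choices for $\mathbf{x}$ is
\[ \binom{2f_{m-1}+k-1}{k-1}\ge\Bigl(\frac{f_{m-1}}{k}\Bigr)^{k-1}
=\phi^{\,n^2/16-O(n\log n)}. \qedhere \]
\end{proof}

\section{Mapping tori with blocks}\label{s-blocks}

The spheres of Theorem~\ref{t-spheres} are all isotopic, and they disappear when the triangulation is simplified. To obtain surfaces that persist in every triangulation, we replace the vertices $u_i$ by topological obstacles. In this section we define these obstacles and give criteria for hyperbolicity, for distinguishing surfaces, and for a surface to be fundamental.

Let $R$ be a torus with one hole, so that $R\times I$ is a handlebody of genus two. Fix an embedding of $R\times I$ in $S^3$ whose exterior $C$ has a hyperbolic metric with totally geodesic boundary; Thurston's knotted~Y provides one \cite[Section~3.3]{thurston-book}. Then $C$ is irreducible, $\bd C$ is incompressible, $C$ contains no incompressible torus, and every incompressible annulus in $C$ is parallel into $\bd C$. Fix also a loop $g\subset C$ that is not freely homotopic into $\bd C$, such as a closed geodesic in the interior.

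Since $\bd C=\bd(R\times I)$, we can remove a copy of $R\times I$ from a 3-manifold and glue in a copy of $C$. We call this \emph{inserting a block}.

\begin{definition}
Let $\Sigma$ be a compact connected oriented surface with at most one boundary component, and let $\psi$ be an orientation-preserving homeomorphism of $\Sigma$. Let $R_1,\dots,R_k$ be disjoint copies of $R$ in the interior of $\Sigma$, where $k\ge1$. Suppose that the closure $P$ of their complement has $\chi(P)<0$. Form $W$ from $\Sigma\times[0,1]$ by inserting a block at each $R_i\times[\frac13,\frac23]$. Now glue the end $\Sigma_1=\Sigma\times\{1\}$ to the end $\Sigma_0=\Sigma\times\{0\}$ using $\psi$.

We call the result a \emph{mapping torus with blocks}. We call $\Sigma$ its \emph{cross-section}, and we call the copies $g_1,\dots,g_k$ of $g$ its \emph{marked loops}.
\end{definition}

\begin{lemma}\label{l-annuli}
The manifold $W$ has the following properties.
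\begin{enumerate}[(i)]
\item It is irreducible, the surfaces $\Sigma_0$ and $\Sigma_1$ are incompressible, and no $g_i$ is freely homotopic into $\Sigma_0\cup\Sigma_1$.
\item Let $A$ be a disjoint union of incompressible annuli with boundary in $\Sigma_0\cup\Sigma_1$, none of which is parallel into $\Sigma_0$ or $\Sigma_1$. Then $A$ is isotopic to $\Gamma\times[0,1]$ for some system of curves $\Gamma\subset P$.
\item It contains no incompressible torus.
\end{enumerate}
\end{lemma}

\begin{proof}
The annuli $Y_i=\bd R_i\times[0,1]$ cut $W$ into $P\times[0,1]$ and copies $C_i$ of $C$. These pieces are irreducible, and the annuli $Y_i$ are incompressible in them, so $W$ is irreducible. The group $\pi_1(W)$ is an amalgam of the groups of the pieces. The groups $\pi_1(\Sigma_0)$ and $\pi_1(\Sigma_1)$ are amalgams of subgroups of these along the same cyclic groups, so they inject. A homotopy of $g_i$ into $\Sigma_0\cup\Sigma_1$ could be made transverse to $Y_i$ and cleared of trivial circles. It would then contain a homotopy of $g_i$ into $\bd C_i$ within $C_i$. This proves~(i).

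For (ii), isotope $A$ to meet $Y=\bigcup Y_i$ minimally. By (i), no circle of intersection is trivial. Suppose that some arc of intersection has both ends on $\Sigma_0$ or both on $\Sigma_1$, and choose one that is outermost in $Y$. If it is inessential in $A$ then we can reduce $A\cap Y$. If it is essential in $A$ then an annulus of $A$ is boundary-compressible into $\Sigma_0$ or $\Sigma_1$, and by (i) it is parallel into that surface. Both cases are excluded, so every arc runs from $\Sigma_0$ to $\Sigma_1$.

Each component of $A\cap C_i$ is now a rectangle or an incompressible annulus, and so it is parallel into $\bd C_i$. A rectangle is parallel to a disc that meets $Y_i$ in a single rectangle. An annulus with a boundary curve on $Y_i$ is parallel to an annulus whose core is isotopic to that of $Y_i$. In either case we can push an outermost such component out of $C_i$ and reduce $A\cap Y$. Hence $A$ misses $Y$.

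An annulus of $A$ inside $C_i$ is parallel to an annulus in $\bd C_i$, which must contain $Y_i$ by our hypothesis. We can therefore move all of $A$ into $P\times[0,1]$. The claim now follows from the classification of incompressible surfaces in a product \cite[Section~3]{waldhausen}.

The same argument moves an incompressible torus off $Y$. Since none of the pieces contains such a torus, (iii) follows.
\end{proof}

\begin{lemma}\label{l-hyp}
Let $M$ be a mapping torus with blocks. Suppose that there is no essential, non-peripheral simple closed curve in $\Sigma$ that is periodic under $\psi$ up to isotopy and has all of its iterates isotopic into $P$. Then $M$ is hyperbolic and $\Sigma$ is essential.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-annuli}(i), $M$ is irreducible and $\Sigma$ is incompressible. Since $\bd M$ is empty or a torus and $\chi(\Sigma)<0$, the surface $\Sigma$ is also boundary-incompressible.

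Let $T$ be an incompressible torus that meets $\Sigma$ minimally. By Lemma~\ref{l-annuli}, $\Sigma$ cuts $T$ into a non-empty family of annuli isotopic to $\Gamma\times[0,1]$, where $\Gamma\subset P$. These annuli close up in $M$, so $\psi(\Gamma)$ is isotopic to $\Gamma$. By hypothesis all curves of $\Gamma$ are peripheral, and so $T$ is parallel to $\bd M$.

If $M$ were Seifert fibred then $\Sigma$ would be horizontal and $W$ would be a product, contrary to Lemma~\ref{l-annuli}(i). Thurston's hyperbolisation theorem for Haken manifolds \cite{thurston-hyp} now applies.
\end{proof}

The next lemma shows that the number of sheets lying between two blocks is an isotopy invariant.

\begin{lemma}\label{l-levels}
Suppose that $M$ is presented in two ways as a mapping torus with blocks, with the same marked loops and with homologous cross-sections $\Sigma$ and $\Sigma'$. Let $\delta$ be a path from one marked loop to another. If $\Sigma$ and $\Sigma'$ are isotopic, then the algebraic intersection numbers $\delta\cdot\Sigma$ and $\delta\cdot\Sigma'$ are equal.
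\end{lemma}

\begin{proof}
The common homology class has infinite order, so the isotopy respects orientations. In the associated infinite cyclic cover, the lifts of $\Sigma$ cut out a chain of copies $W_s$ of $W$, where $s\in\Z$. Lift $\delta$ together with the marked loops at its ends. The lifted loops lie in $W_s$ and $W_{s+\delta\cdot\Sigma}$ for some $s$. An ambient isotopy taking $\Sigma'$ to $\Sigma$ lifts to the cover, and it moves these loops into $W_{s'}$ and $W_{s'+\delta\cdot\Sigma'}$ for some $s'$.

The lifts of $\Sigma$ are $\pi_1$-injective. Hence a loop in one copy of $W$ that is freely homotopic into another copy is homotopic, within its own copy, into $\Sigma_0\cup\Sigma_1$. By Lemma~\ref{l-annuli}(i), neither lifted loop can change its copy of $W$, and the result follows.
\end{proof}

We come now to the step that makes our lower bounds independent of the triangulation. In general a normal sum need not respect orientations, and so it says little about integer homology. Because the blocks are acylindrical, a reduced sum for the cross-section must respect them.

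\begin{lemma}\label{l-split}
Let $M$ be a hyperbolic mapping torus with blocks. Suppose that, in some triangulation of $M$, the cross-section $\Sigma$ is not isotopic to a fundamental surface. Then there are oriented surfaces $G_1,G_2\subset M$, without sphere or disc components, for which
\[ [G_1]+[G_2]=[\Sigma]\in H_2(M,\bd M)
\qquad\mbox{and}\qquad -\chi(G_i)<-\chi(\Sigma)\quad(i=1,2). \]
If $M$ is closed, we can choose $G_1$ and $G_2$ to lie in the complement of the blocks and to satisfy the homology relation there.
\end{lemma}

\begin{proof}
After moving the triangulation by an isotopy, we may assume that $\Sigma$ is a least weight normal surface and that $\Sigma=G_1+G_2$ is as in Theorem~\ref{t-jo}(ii). Each exchange band $A$ is properly embedded in $W$. We claim that $A$ meets both $\Sigma_0$ and $\Sigma_1$. Suppose instead that all of its trace curves lie in $\Sigma_0$, say. There are three cases.
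\begin{itemize}
\item \emph{$A$ is an annulus.} Its trace curves are essential, so $A$ is incompressible. By Lemma~\ref{l-annuli}(ii) it is parallel into $\Sigma_0$, contradicting Lemma~\ref{l-fold}.

\item \emph{$A$ is a M\"obius band.} The frontier of a regular neighbourhood $N$ of $A$ is an incompressible annulus with boundary in $\Sigma_0$. It is therefore parallel to an annulus in $\Sigma_0$. Since $\Sigma$ is not a torus, this annulus is $N\cap\Sigma_0$, and the product region is $N$. This is impossible, because $\bd A$ winds twice around the solid torus $N$.

\item \emph{$A$ is a rectangle.} Then $\bd A$ lies in the incompressible surface $\Sigma_0\cup(\bd\Sigma\times[0,1])$, and so it bounds a disc $E$ there. The curve $\bd\Sigma_0$ crosses $\bd A$ four times, and it cuts $E$ into a rectangle and two bigons. The trace arcs are essential, so the bigons do not lie in $\Sigma_0$. Hence $E\cap\Sigma_0$ is the rectangle. The ball bounded by $A\cup E$ shows that $A$ is parallel to this rectangle, again contradicting Lemma~\ref{l-fold}.
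\end{itemize}

The claim says that the two sheets of $\Sigma$ beside each exchange band are co-oriented in the same direction. The orientation of $\Sigma$ therefore extends across the double curves to give orientations of $G_1$ and $G_2$, and $\Sigma$ is their oriented cut-and-paste sum. This gives the homology relation. By Theorem~\ref{t-jo}(i), every component of the orientable surfaces $G_1$ and $G_2$ has negative Euler characteristic. The inequalities now follow from $\chi(G_1)+\chi(G_2)=\chi(\Sigma)$.

If $M$ is closed then all exchange bands are annuli, and by Lemma~\ref{l-annuli}(ii) an isotopy of $W$ moves them off the blocks. The blocks miss a collar of $\bd W$, so we can modify this isotopy in the collar to keep $\bd W$ fixed. The surfaces $G_i$ can be recovered inside a small neighbourhood of $\Sigma$ and the bands, and the homology relation holds in this neighbourhood.
\end{proof}

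\section{Hyperbolic knots}\label{s-knots}

We now plumb $k$ copies of $R$ onto the fibre surface of a torus knot. The plumbing sites can be slid from one sheet of the fibre to the next. This changes the Seifert surface but leaves the knot unchanged.

Let $p,q\ge2$ be coprime. We view $S^3$ as the set of $(z,w)\in\mathbb{C}^2$ with $\max(|z|,|w|)=1$. The torus knot $K=\{z^p=w^q\}$ lies on the Heegaard torus $T=\{|z|=|w|=1\}$, which we identify with $\R^2/\Z^2$. Its complement is fibred by $\theta=\frac1{2\pi}\arg(z^p-w^q)\in\R/\Z$. The flow
\[ \rho_t(z,w)=(e^{2\pi iqt}z,\ e^{2\pi ipt}w) \]
preserves both $K$ and $T$, and it satisfies $\theta\circ\rho_t=\theta+pqt$.

Let $a\subset T$ be the straight arc from $(0,0)$ to $(\frac1{2p},-\frac1{2q})$. It spans the annulus $T\setminus K$, and $\theta$ is constant on its interior. Let $F$ be the fibre surface containing $a$. The $pq$ disjoint arcs $\rho_{j/pq}(a)$ cut $F$ into $p$ discs on one side of $T$ and $q$ discs on the other. Each disc of the first kind is joined to each disc of the second kind along one arc, so all of these arcs are essential in $F$. The monodromy $h$ of $F$ is freely isotopic to $\rho_{1/pq}$. Relative to $\bd F$, its power $h^{pq}$ is a Dehn twist about the boundary.

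Choose integers $0<u<p$ and $0<v<q$ with $uq-vp=1$, and put $\tau=\frac up-\frac1{2pq}$. A direct calculation gives
\begin{equation}\label{e-tau}
\Bigl(\frac1{2p},-\frac1{2q}\Bigr)=\tau\,(q,p)-(v,u).
\end{equation}
Thus $\rho_\tau$ takes the initial point of $a$ to its terminal point, and $\rho_t(a)$ meets $a$ only when $t\equiv0$ or $\pm\tau \pmod 1$. The distance from $\tau$ to $\Z$ exceeds $(q-1)/pq$. We can therefore choose a ball $B$ around $a$ so thin that
\begin{equation}\label{e-balls}
\rho_t(B)\cap B=\emptyset\qquad\mbox{whenever}\quad \frac1{pq}\le|t|\le\frac{q-1}{pq}.
\end{equation}

Let $D\subset F\cap B$ be a square neighbourhood of $a$. Identify $D$ with a square neighbourhood of a non-separating arc in our fixed surface $R\subset S^3$, so that the two arcs cross. Using this identification we can plumb $R$ onto the positive side of $F$ within $B$. The ball $B$ then also contains a copy of the loop $g$.

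Let $2\le k\le q$, and let $J$ be a sequence of integers $0=j_1<j_2<\dots<j_k\le q-1$. For each $i$, use $\rho_{j_i/pq}$ to transport this plumbing into the ball $\rho_{j_i/pq}(B)$. Write $R_i$, $D_i$ and $g_i$ for the images of $R$, $D$ and $g$, and put
\[ \Sigma_J=F\cup R_1\cup\dots\cup R_k. \]
Removing $D_i$ from $R_i$ leaves an annulus, and its two boundary circles each contain one of the sides of $D_i$ that lie on $K$. Each plumbing therefore replaces these two sides by arcs with the same endpoints, and so $\bd\Sigma_J$ is a knot.

\begin{lemma}\label{l-plumb}
The knot $\bd\Sigma_J$ is hyperbolic, and $\Sigma_J$ is a minimal genus Seifert surface for it. Its exterior is a mapping torus with blocks, with cross-section $\Sigma_J$ and marked loops $g_1,\dots,g_k$.
\end{lemma}

\begin{proof}
The surface $R$ is incompressible and has genus one, so it has minimal genus. So does the fibre $F$. By Gabai's theorem that a plumbing of minimal genus surfaces has minimal genus \cite{gabai}, so does $\Sigma_J$.

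To describe the exterior we use Stallings' description of plumbing \cite{stallings}; see also \cite[Section~2]{etnyre}. The exterior of $K$ is $F\times[0,1]$ closed up by $h$. The exterior of $\bd R_i$ in its own copy of $S^3$ is $(R_i\times[0,\frac12])\cup C_i$. Plumbing removes $D_i\times[\frac12,1]$ from the former and $D_i\times[0,\frac12]$ from the latter, and joins what remains. The exterior of $\bd\Sigma_J$ is therefore the union of
\[ \Sigma_J\times[0,\tfrac12]\qquad\mbox{and}\qquad
\Bigl(\bigl(F\setminus\textstyle\bigcup D_i\bigr)\times[\tfrac12,1]\Bigr)\cup C_1\cup\dots\cup C_k, \]
closed up by the map $\psi$ that extends $h$ by the identity. (This description is usually given when each $C_i$ is a product, but that assumption is only used to conclude that the result is fibred.) Add an external collar to $\Sigma_J$, so that $F$ and the $R_i$ lie in its interior. We then have a mapping torus with blocks, in which $P$ is the union of the collar and $F\setminus\bigcup D_i$.

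It remains to check the hypothesis of Lemma~\ref{l-hyp}. The curves $\bd F$ and $\bd R_i$ cut $\Sigma_J$ into the squares $D_i$, the annuli $R_i\setminus D_i$, the components of $F\setminus\bigcup D_i$, and the collar. None of these is a bigon, so the curves are in minimal position.

Suppose that $\gamma$ is an essential, non-peripheral, periodic curve whose iterates are all isotopic into $P$. Then $\gamma$ has geometric intersection number zero with each $\bd R_i$. Since $\psi^{pq}$ is a Dehn twist about $\bd F$ and $\gamma$ is periodic, $\gamma$ also has intersection number zero with $\bd F$. We can therefore isotope $\gamma$ into one of the regions listed above. This region is not the collar, since $\gamma$ is not peripheral. Nor is it $R_i\setminus D_i$, whose core is non-separating in $R_i$ and so cannot be isotoped into $P$. Hence $\gamma$ lies in $F\setminus a$.

The same holds for every iterate of $\gamma$. It follows that $\gamma$ has intersection number zero with each of the $pq$ arcs $\rho_{j/pq}(a)$. These arcs cut $F$ into discs, so $\gamma$ is trivial, which is a contradiction.
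\end{proof}

\begin{lemma}\label{l-slide}
The knots $\bd\Sigma_J$ are all isotopic to a single knot $K_{p,q,k}$. Under suitable isotopies, the surfaces $\Sigma_J$ become $\binom{q-1}{k-1}$ pairwise non-isotopic Seifert surfaces for this knot.
\end{lemma}

\begin{proof}
Move the times $t_i=j_i/pq$ linearly to the times $(i-1)/pq$. Throughout this motion the balls $\rho_{t_i}(B)$ remain disjoint, by \eqref{e-balls}. Multiply the vector field of the flow by a time-dependent function that equals the velocity of $t_i$ on the $i$th ball. This gives an ambient isotopy that carries each ball along the flow and preserves every orbit, including $K$. It takes $\bd\Sigma_J$ and the loops $g_i$ to a knot and loops that do not depend on $J$.

Choose a generic point $b\in g\subset B$, and let $\delta_i$ be the path $\rho_t(b)$ for $t_i\le t\le t_{i+1}$. This path runs from $g_i$ to $g_{i+1}$, and our isotopy takes it to a path that does not depend on $J$.

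We compute $\delta_i\cdot\Sigma_J$ before the isotopy. The function $\theta$ increases by $j_{i+1}-j_i$ along $\delta_i$, so $\delta_i$ crosses $F$ exactly this many times, always positively. By \eqref{e-balls}, $\delta_i$ can meet the rest of $\Sigma_J$ only in $R_i$, within time $1/pq$ of its start, or in $R_{i+1}$, within time $1/pq$ of its end. Because the plumbings are translates under the flow, these contributions are the same for all $J$. Thus
\[ \delta_i\cdot\Sigma_J=j_{i+1}-j_i+\mbox{constant}. \]
These numbers determine $J$, and the result follows from Lemma~\ref{l-levels}.
\end{proof}

\begin{lemma}\label{l-size}
Let $k\ge4$, $p=f_k$ and $q=f_{k+1}$. Then the exterior of $K_{p,q,k}$ has a triangulation with $O(k)$ tetrahedra.
\end{lemma}

\begin{proof}
By \eqref{e-tau}, the three cycles of the theta graph $K\cup a\subset T$ have slopes $(q,p)$, $(v,u)$ and $(q-v,p-u)$. Since $uq-vp=1$, this graph is a spine of $T$, and the edges of the dual one-vertex triangulation of $T$ have the same three slopes. By Cassini's identity these slopes are $(f_{k+1},f_k)$, $(f_k,f_{k-1})$ and $(f_{k-1},f_{k-2})$. The meridian of each Heegaard solid torus therefore meets the three edges in three consecutive Fibonacci numbers of points. As in Section~\ref{s-spheres}, the triangulation of $T$ extends over each solid torus using at most $k$ layered tetrahedra.

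Between the two solid tori lies a neighbourhood $T\times[-1,1]$ that contains the knot. A homeomorphism of $T$ takes $K\cup a$, with its dual triangulation, to a fixed model. The square $D$ consists of two halves, one on each side of $T$. Each half is a collar on an arc made from $a$ and two short pieces of $K$. Up to isotopy there are thus only boundedly many possibilities for $D$ in the model, and hence for the plumbing in $B$.

The arcs $\rho_t(a)$ with $0\le t\le(k-1)/pq$ sweep out an embedded rectangle in $T$. A regular neighbourhood of this rectangle is a ball that meets $K$ in two parallel strands. Outside this ball, the knot exterior in $T\times[-1,1]$ is a fixed manifold in our model. Inside it, the two strands are replaced by $k$ copies of one tangle in series, where the tangle comes from a fixed finite list.

A ball with $k$ tangles in series contains a smaller ball with $k-1$ tangles in series, and the part of the knot exterior between them does not depend on $k$. Triangulate this part once, using the same triangulation on its inner and outer four-holed spheres. Nesting copies of it fills the ball with $O(k)$ tetrahedra.
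\end{proof}

\begin{theorem}\label{t-knots}
For all large $n$ there is a hyperbolic knot in $S^3$ whose exterior has a triangulation with at most $n$ tetrahedra, and which has $2^{\Omega(n^2)}$ pairwise non-isotopic minimal genus Seifert surfaces. In every triangulation of the exterior, each of these surfaces is isotopic to a fundamental normal surface.
\end{theorem}

\begin{proof}
Take $K_{p,q,k}$ with $p=f_k$ and $q=f_{k+1}$. By Lemma~\ref{l-size} we may choose $k=\Omega(n)$. Lemmata~\ref{l-plumb} and~\ref{l-slide} show that this knot is hyperbolic, and that the $\Sigma_J$ give
\[ \binom{f_{k+1}-1}{k-1}\ge\phi^{\,k^2-O(k\log k)} \]
pairwise non-isotopic minimal genus Seifert surfaces.

Suppose that in some triangulation $\Sigma_J$ is not isotopic to a fundamental surface, and let $G_1,G_2$ be given by Lemma~\ref{l-split}. At least one $G_i$ represents a non-zero class, and this class has Thurston norm less than $-\chi(\Sigma_J)$. However, every non-zero class is a multiple of $[\Sigma_J]$, whose norm is $-\chi(\Sigma_J)$ because $\Sigma_J$ has minimal genus. This is a contradiction.
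\end{proof}

\section{Closed hyperbolic manifolds}\label{s-closed}

For closed manifolds we insert blocks directly into a Seifert fibred space over the torus with two exceptional fibres.

Let $O^\circ$ be a torus with two holes, and place $R$ in its interior so that the complement is a pair of pants. Choose a map $\eta\colon O^\circ\to\R/\Z$ that is zero on $R$ and restricts to a homeomorphism on each boundary circle. Let $R'$ be the image of $R$ under a Dehn twist about a curve that bounds a one-holed torus and crosses $\bd R$ essentially. Then $\bd R'$ is not isotopic to $\bd R$. The twist acts trivially on $H_1(O^\circ)$, so $\eta|_{R'}$ lifts to a function $\tilde\eta\colon R'\to\R$. Fix an integer $L\ge3$ with $|\tilde\eta|\le L/8$. None of these choices depends on $k$.

For large $k$, put $q=f_k$ and $p=Lf_k+f_{k-1}$, which are coprime. We fibre $O^\circ\times\R/\Z$ over the circle by
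\[ \theta(x,t)=pt+q\,\eta(x). \]
Fill each boundary torus so that the level curves of $\theta$ bound discs. The result $M_0$ is Seifert fibred over a torus $O$ with two cone points of order $p$, and $\theta$ extends to a fibration of $M_0$. The fibre $\Sigma=\theta^{-1}(0)$ is a $p$-fold cyclic orbifold cover of $O$. It has $\chi(\Sigma)=2-2p$, and it meets each exceptional fibre once. The monodromy $\psi$ is induced by $t\mapsto t+1/p$, and it generates the deck group.

The surface $\Sigma$ contains each sheet $R\times\{j/p\}$. It also contains the graph $R'_0$ of the function $t=-q\tilde\eta/p$ over $R'$, and on this graph $|t|\le1/8$. Let $J$ be a sequence of integers
\[ \lceil p/4\rceil=j_1<j_2<\dots<j_k\le3p/4. \]
Insert a thin block just above $R'_0$, and another just above each $R\times\{j_i/p\}$, using the same gluing for each $i$. The result $M_J$ is a closed mapping torus with blocks, with cross-section $\Sigma$.

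\begin{lemma}\label{l-closedhyp}
The manifold $M_J$ is hyperbolic.
\end{lemma}

\begin{proof}
Give the orbifold $O$ a hyperbolic metric, and isotope $R$ and $R'$ to have geodesic boundary. The closures $N$ and $N'$ of their complements are discs that each contain both cone points.

Suppose that $\gamma$ is a simple closed geodesic in $\Sigma$ whose iterates are all isotopic into $P$. Since $\psi$ permutes the lifts of $R$ transitively, $\gamma$ misses the interior of every lift of $R$. The same holds for $R'$, so $\gamma$ projects to a closed geodesic in $N\cap N'$.

Take a thin regular neighbourhood of this projection, enlarging $N$ and $N'$ slightly to contain it. Let $\alpha$ be its outermost boundary curve in the disc $N$. The subdisc bounded by $\alpha$ contains a closed geodesic, so it has infinite orbifold fundamental group and must contain both cone points. Hence $\alpha$ is parallel to $\bd R$. However, $\alpha$ is also a simple closed curve of infinite order in $N'$, and so it is parallel to $\bd R'$. This contradicts our choice of $R'$, and Lemma~\ref{l-hyp} applies.
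\end{proof}

\begin{theorem}\label{t-closed}
For all large $n$ there is a closed hyperbolic 3-manifold that has a triangulation with at most $n$ tetrahedra, and in which every triangulation has $2^{\Omega(n^2)}$ fundamental normal surfaces that are essential and pairwise non-isotopic.
\end{theorem}

\begin{proof}
Sliding the $k$ blocks over $R$ in the $t$ direction identifies all of the $M_J$ with one manifold $M$, and identifies their marked loops. The cross-sections become surfaces $\Sigma_J\subset M$. Sliding a block across a sheet changes the cross-section by the boundary of that block, so the $\Sigma_J$ are all homologous. A vertical path from the $i$th of these blocks to the next has intersection number $j_{i+1}-j_i$ with $\Sigma_J$. By Lemma~\ref{l-levels} the $\Sigma_J$ are pairwise non-isotopic. Their number is at least
\[ \binom{\lfloor p/2\rfloor-2}{k-1}\ge\phi^{\,k^2-O(k\log k)}. \]

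We next triangulate $M$. A vertical isotopy moves $R'_0$ to $R'\times\{0\}$. After this, $M$ is the union of a fixed manifold, a copy of $R\times I$ containing $k$ blocks in series, and two solid tori. The blocks in series need $O(k)$ tetrahedra, by the nesting argument of Lemma~\ref{l-size}. The filling slopes are $\pm p/q$, where $p/q=L+f_{k-1}/f_k$. The partial quotients of this fraction have sum $L+k+O(1)$, so each solid torus can be layered with $O(k)$ tetrahedra. We may therefore choose $k=\Omega(n)$.

Finally, suppose that in some triangulation $\Sigma_J$ is not isotopic to a fundamental surface. Lemma~\ref{l-split} gives surfaces $G_1,G_2$ in the complement of the blocks, which we can regard as lying in $M_0$. There we have $[G_1]+[G_2]=[\Sigma]$, and each $[G_i]$ has Thurston norm less than $2p-2$.

Since $\Sigma$ meets an exceptional fibre once, some $G_i$ has non-zero intersection number with that fibre. Its intersection number with a regular fibre is then a non-zero multiple of $p$. An incompressible norm-minimising surface in this class is therefore horizontal, and it covers $O$ with degree at least $p$. The orbifold Euler characteristic of $O$ is $-2+2/p$, so the norm of $[G_i]$ is at least $2p-2$. This is a contradiction.
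\end{proof}

\section{Discussion}\label{s-discussion}

In the worst case there are $2^{\Theta(n)}$ vertex surfaces and $2^{\Theta(n^2)}$ fundamental surfaces. Replacing fundamental surfaces by vertex surfaces in an enumeration algorithm therefore changes its true worst-case complexity, and not only the bound that can be proved for it. Our lower bounds concern the size of the output. They do not restrict algorithms that find a single fundamental surface, or that store the whole set in compressed form.

Several questions remain open:
\begin{itemize}
\item For closed orientable triangulations, Theorems~\ref{t-quad} and~\ref{t-spheres} place the largest number of Q-fundamental vectors between $2^{0.043n^2}$ and $2^{0.251n^2}$ for large $n$. What is the correct constant in the exponent?
\item Theorems~\ref{t-knots} and~\ref{t-closed} are proved in standard coordinates. Does every triangulation of these manifolds also have $2^{\Omega(n^2)}$ fundamental vectors in quadrilateral coordinates?
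\item The knots of Theorem~\ref{t-knots} have genus exponential in $n$, and so their crossing numbers are also at least exponential in $n$. Are there knots with $c$ crossings for which every triangulation of the exterior has $2^{\Omega(c^2)}$ fundamental surfaces?
\end{itemize}

\end{document}
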